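\documentclass[tightenlines,secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{The Newtonian analogues of Kerr: uniqueness at every order and without axisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Euler's two-centre field shares with the Kerr metric a Carter-like constant and a separable wave equation. The known uniqueness results for this field assume axisymmetry and treat integrals of degree at most four in the momenta. We remove both restrictions. We prove that the vacuum field of an isolated Newtonian source of non-zero mass has a non-trivial polynomial integral of any degree, or a non-trivial differential operator of any order commuting with its wave operator, if and only if it is a two-centre field (with real, complex-conjugate or coalescing centres) or the triaxial field of Madden. Any one such symmetry therefore fixes all the multipole moments in terms of the mass, quadrupole and octupole, and makes both the Hamilton-Jacobi and the wave equation separable.
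\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Geodesics and waves in the Kerr metric are tractable because of a symmetry that is not an isometry. It appears as the Carter constant for particles~\cite{carter} and as a separation constant for waves~\cite{teuk}. Tests of the black hole no-hair property often presume that other isolated vacuum fields lack such a `hidden' symmetry. This is hard to establish, since a field has infinitely many multipole moments and a conserved quantity may have any degree in the momenta.

The same problem can be posed in Newtonian gravity, where the role of Kerr is played by Euler's field of two fixed centres~\cite{israel,lyndenbell,eleni}. Will~\cite{will} found that an axisymmetric, reflection-symmetric potential has a Carter-like quadratic integral when its moments obey the Kerr rule $M_{2l}=M(M_2/M)^l$, which singles out the Euler field. Glampedakis and Apostolatos~\cite{GA} showed that, in the same class, this is the only field for which the Hamilton-Jacobi and wave equations separate in spheroidal coordinates. Quadratic integrals have also been classified for general axisymmetric potentials~\cite{an} and for multi-centre metrics~\cite{valent}.

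The strongest result we know for arbitrary moments is due to Markakis~\cite{markakis}. Again assuming axisymmetry and reflection symmetry, he proved that the quadratic integral is unique and that there is no new quartic one. He presented this as evidence for the conjecture that Kerr is the only integrable stationary axisymmetric vacuum field. Non-integrability theorems with no bound on the degree are available for particular potentials, such as a monopole plus a quadrupole~\cite{simo} or $n$ fixed centres~\cite{shibayama}. Outside axisymmetry the Euler field is not alone: Madden~\cite{madden} found a triaxial vacuum potential with separable particle motion, and Gibbons~\cite{gibbons} separated a Schr\"odinger equation in it.

Are there further analogues of Kerr, with integrals of higher degree or with no spatial symmetry? In this paper we show that there are none.

\medskip\noindent
\emph{Let $V$ be a real potential that is harmonic outside a ball, vanishes at infinity and has mass $M\neq0$, and let $\kappa\neq0$ be real. The following are equivalent.}
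\begin{enumerate}
\item[(i)] \emph{Particle motion in $V$ has a non-trivial integral that is polynomial in the momenta.}
\item[(ii)] \emph{The operator $\nabla^2-\kappa V$ commutes with a non-trivial differential operator.}
\item[(iii)] \emph{$V$ is an Euler field, eqn.~(\ref{euler}), or a Madden field, eqn.~(\ref{madden}).}
\end{enumerate}
\emph{In these fields both the Hamilton-Jacobi equation and the wave equation separate.}
\medskip

Here `trivial' means a polynomial in the Hamiltonian (or wave operator) and the generators of those rotations that preserve $V$. The fields in (iii) and their separability are known. The new statement is that (i) or (ii) implies (iii).

The proof uses three classical ideas: the treatment of a polynomial integral as a high-energy perturbation series~\cite{kozlov}, the use of branching in complex time as an obstruction~\cite{ziglin}, and the description of harmonic functions by complex null vectors~\cite{whittaker,hitchin}. We combine them by examining the leading term of the integral on complex null lines. There the first two orders of the series give two conditions whose form does not depend on the degree.

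Section~\ref{sec:fields} sets up the problem and describes the two families. Section~\ref{sec:unique} proves that there are no others, and Section~\ref{sec:concl} discusses what remains open. Three supporting derivations are given in the Appendices.

\section{The separable gravitational fields}
\label{sec:fields}

\subsection{Multipole moments and hidden symmetries}

We set Newton's constant to one. Outside a sufficiently large sphere, any of our potentials is that of a real, possibly signed, surface density on the sphere. Thus
\be
V(\x)=-\int\frac{d\mu(\y)}{|\x-\y|},\qquad |\y|\le R<|\x|,\qquad M=\int d\mu\neq0 .
\label{source}
\ee
We put the origin at the centre of mass. To describe the moments we use the null vector
\be
\e(\zeta)=\left(\tfrac12(1-\zeta^2),\ \tfrac i2(1+\zeta^2),\ \zeta\right),\qquad\zeta\in\mathbb C .
\ee
Scalar products of complex vectors are bilinear, and a prime denotes $d/d\zeta$. The only non-zero scalar products among $\e,\e',\e''$ are $\e'\cdot\e'=1$ and $\e\cdot\e''=-1$. Also $\e\times\e'=i\e$ and $\e\times\e''=i\e'$. Hence, for any vector,
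\be
\x=s\,\e'-w\,\e''-\nu\,\e,\qquad \x^2=s^2-2w\nu,\qquad \x\times\e=i(w\e'-s\e),
\label{frame}
\ee
where $(w,s,\nu)=(\x\cdot\e,\ \x\cdot\e',\ \x\cdot\e'')$.

The $2l+1$ moments of order $l$ are the coefficients of the polynomial
\be
\cM_l(\zeta)=\int(\y\cdot\e)^l\,d\mu,\qquad \deg\cM_l\le2l,\qquad \cM_0=M,\quad\cM_1=0 .
\ee
These polynomials determine $V$. The field is symmetric about the $z$-axis exactly when $\cM_l=M_l\,(\hat{\mathbf z}\cdot\e)^l$ for all $l$, and then $V=-\sum M_lP_l(\cos\theta)/r^{l+1}$.

Particles are governed by $H=\p^2/2+V$, and we write $\bL=\x\times\p$. For waves we adopt the equation of Ref.~\cite{GA},
\be
\nabla^2\Psi+(\omega^2-\kappa V)\Psi=0 .
\label{wave}
\ee
By a \emph{symmetry} we mean a polynomial in $\p$ that Poisson-commutes with $H$, or a linear differential operator that commutes with $\nabla^2-\kappa V$. Its coefficients need only be smooth functions of $\x$ on some connected open part of the exterior region. It is not assumed to be invariant under any rotation or reflection. A symmetry is \emph{hidden} if it is not trivial in the sense of Section~\ref{sec:intro}.

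Separation of variables in the usual St\"ackel sense, in any coordinates, supplies three independent symmetries of order at most two. Unless $V=-M/r$, one of them must be hidden. Our result therefore also covers separability in arbitrary coordinates.

\subsection{The Euler and Madden fields}

We call $V$ an \emph{Euler field} if it is axisymmetric and
\be
M_{l+2}=b\,M_{l+1}+c\,M_l\qquad(l\ge0)
\label{euler}
\ee
for real constants $b,c$. On the positive axis this gives $V=-M(z-b)/(z^2-bz-c)$. If the roots $z_\pm$ of the denominator are distinct, then
\be
V=-\frac{m_+}{\sqrt{(\x-z_+\hat{\mathbf z})^2}}-\frac{m_-}{\sqrt{(\x-z_-\hat{\mathbf z})^2}},\qquad
m_\pm=\frac M2\left(1\mp\frac{b}{\sqrt{b^2+4c}}\right).
\label{masses}
\ee
Real roots give Euler's original problem. Complex roots give conjugate masses at conjugate points, a real field used in satellite theory~\cite{vinti,aksenov}. In prolate (upper sign) or oblate (lower sign) spheroidal coordinates centred at $z=b/2$, the potential has the form $(A\xi+B\eta)/(\xi^2\mp\eta^2)$ with $A,B$ real, for which both equations separate~\cite{LL,GA}. A double root gives a monopole and a dipole at $z=b/2$. Both equations then separate in spherical coordinates about that point, because $r^2V$ is a function of $r$ plus a function of $\theta$. The Kerr rule is the case $b=0$.

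We call $V$ a \emph{Madden field} if, for a real symmetric matrix $C$,
\be
\cM_{2l}=M\,(\e\cdot C\e)^l,\qquad\cM_{2l+1}=0 .
\label{madden}
\ee
This is the Kerr rule with an arbitrary quadrupole tensor. If two eigenvalues $C_i$ coincide it gives an Euler field, so suppose that they are distinct. Adding a multiple of the identity to $C$ changes nothing, and we take $C_i>0$. In the principal axes, ellipsoidal coordinates $\lambda_1\ge\lambda_2\ge\lambda_3$ are defined by
\be
1-\sum_i\frac{x_i^2}{\tau+C_i}=\frac{(\tau-\lambda_1)(\tau-\lambda_2)(\tau-\lambda_3)}{P(\tau)},\qquad P(\tau)=\prod_i(\tau+C_i).
\label{ellip}
\ee
The map $C^{1/2}$ takes a uniform unit sphere of unit mass to a homoeoid, whose exterior potential is $-\Phi$ with $\Phi=\frac12\int_{\lambda_1}^\infty P^{-1/2}d\tau$~\cite{kellogg}. Averaging over the sphere shows that its moments of order $2l$ are $(\e\cdot C\e)^l/(2l+1)$. The operator $-\x\cdot\nabla$ removes the denominators. Using $\x\cdot\nabla\lambda_1=2P(\lambda_1)/\Delta_1$, where $\Delta_i=\prod_{j\ne i}(\lambda_i-\lambda_j)$, we find that (\ref{madden}) sums to
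\be
V=M\,\x\cdot\nabla\Phi=-\frac{M\sqrt{P(\lambda_1)}}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)} .
\ee
This is the potential of Refs.~\cite{madden,gibbons}.

The inverse metric coefficients are $4P(\lambda_i)/\Delta_i$, and $\sum_i\lambda_i^m/\Delta_i=\delta_{m2}$ for $m=0,1,2$. Hence $S=\sum S_i(\lambda_i)$ and $\Psi=\prod\Psi_i(\lambda_i)$ solve the Hamilton-Jacobi and wave equations when
\begin{align}
4P\,(\partial_\lambda S_i)^2&=2E\lambda^2+E_1\lambda+E_0+2\delta_{i1}M\sqrt P,\\
-4\sqrt P\,\partial_\lambda\big(\sqrt P\,\partial_\lambda\Psi_i\big)&=\big(\omega^2\lambda^2+E_1\lambda+E_0+\kappa\,\delta_{i1}M\sqrt P\big)\Psi_i ,
\end{align}
with separation constants $E_0,E_1$.

In each of these coordinate systems, one separation constant is a second-order symmetry whose leading part is $\bL^2$ plus terms of lower degree in $\x$. It is not a combination of $1,H,L_z,L_z^2$, so it is hidden unless $V=-M/r$. In that case the Runge-Lenz vector is hidden. Thus (iii) implies (i) and (ii).

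\section{Symmetries of arbitrary order}
\label{sec:unique}

\subsection{Formulation and two necessary conditions}

From now on $V\ne-M/r$. Particles and waves can be treated together. After rescaling $V$, which preserves both families, the wave operator is a multiple of $-\frac12\nabla^2+V$. We represent a commuting operator by its Weyl symbol, so that the commutator becomes the Moyal bracket.

Let $F$ be a symmetry of degree $d$ in $\p$, and let $F_j$ be its homogeneous part of degree $d-2j$ (zero if $d<2j$). Put $\{A,B\}=\partial_\x A\cdot\partial_\p B-\partial_\p A\cdot\partial_\x B$ and $\cD=\p\cdot\nabla$. The terms of degree $d+1$, $d-1$ and $d-3$ in the commutation relation are
\be
\cD F_0=0,\qquad\cD F_1=\{V,F_0\},\qquad
\cD F_2=\{V,F_1\}+\varepsilon\,\frac{\partial^3F_0}{\partial p_a\partial p_b\partial p_c}\,\partial_a\partial_b\partial_cV .
\label{chain}
\ee
The constant $\varepsilon$ vanishes for particles, and its value for waves will not matter.

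The first equation says that $F_0$ is a Killing tensor of flat space. Every such tensor of rank $m$ is a homogeneous polynomial of degree $m$ in $\p$ and $\bL$~\cite{thompson}. In particular, $\cD$ is injective on rank-$m$ tensors whose components are homogeneous polynomials of degree $m+1$ in $\x$. Applied to Taylor coefficients, this gives the standard prolongation property:
\begin{quote}
(P) The derivatives of order $m+1$ of any symmetric rank-$m$ tensor $S$ are constant linear combinations of the derivatives of order $m$ of $\cD S$.
\end{quote}
The coefficients of $F$ and finitely many of their derivatives therefore obey a closed linear first-order system with analytic coefficients. They are analytic, and they continue along every real or complex path along which $V$ does. As the exterior of a ball is simply connected, $F$ extends to all of it.

Write
\be
F_0=(\p^2)^jK,
\label{F0}
\ee
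where $K$ is not divisible by $\p^2$. Then $K=K(\p,\bL)$ is itself a Killing tensor, of rank $N=d-2j$. We restrict it to complex null momenta, $\p=\beta\,\e(\zeta)$. With $\alpha=-\beta s$, eqn.~(\ref{frame}) gives
\be
\bL=i(\alpha\,\e+w\beta\,\e'),\qquad\p\cdot d\x=\alpha\,d\zeta+\beta\,dw .
\label{null}
\ee
So $(\zeta,w;\alpha,\beta)$ are canonical coordinates on the space of null lines. For two functions annihilated by $\cD$, the restriction of their Poisson bracket is the canonical bracket of their restrictions. The restriction of $K$ is a non-zero polynomial,
\be
k=\sum_{m=0}^Nk_m(\zeta,w)\,\alpha^{N-m}\beta^m,\qquad
\deg_wk_m\le m,\qquad k_1=k_0'(\zeta)\,w+\tilde k(\zeta).
\label{k}
\ee
The last two properties follow by substituting (\ref{null}) in $K$.

The field enters through four generating functions, defined for large $|w|$. With $w_\y=w-\y\cdot\e$ and $\gamma_l=(2l-1)!!/(2l)!!$, they are
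\begin{align}
f&=\int\log w_\y\,d\mu=M\log w-\sum_{l\ge1}\frac{\cM_l}{l\,w^l},&
u&=\partial_wf=\sum_{l\ge0}\frac{\cM_l}{w^{l+1}},\nonumber\\
\psi&=2\int w_\y^{1/2}\,d\mu=\sum_{l\ge0}\frac{2\gamma_l\,\cM_l}{(1-2l)\,w^{l-1/2}},&
h&=\partial_w\psi=\sum_{l\ge0}\frac{\gamma_l\,\cM_l}{w^{l+1/2}} .
\label{gen}
\end{align}
The second equation of (\ref{chain}) implies (see Appendix~\ref{app:first}) that
\be
\{f,k\}=\partial_\alpha k\,\partial_\zeta f+\partial_\beta k\;u\quad\text{contains no negative powers of }w .
\label{condI}
\ee
The third equation implies (see Appendix~\ref{app:second}) that
\be
\{k,\beta^{-3}G\}=0,\qquad G=h\,D^2h-2(Dh)^2-\partial_wh\,D^2\psi .
\label{condII}
\ee
Here $D=\partial_\zeta+s\,\partial_w$ acts at fixed $s$, and one then sets $s=-\alpha/\beta$. The function $G$ is quadratic in $s$, and the coefficient of $s^2$ is
\be
g=h\,\partial_w^2h-3(\partial_wh)^2 .
\label{g}
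\ee

We will also use a fact about functions of the single variable $w$, proved in Appendix~\ref{app:poles}.
\begin{quote}
\emph{Two-pole lemma.} Let $u,h,g$ be given by (\ref{gen}) and (\ref{g}), with complex constants in place of the $\cM_l$. Suppose that $n\ge1$ and that $q\neq0$ is a polynomial of degree at most $n$ such that $qu$ is a polynomial and $5g\,\partial_wq+nq\,\partial_wg=0$. Then $u$ has at most two poles, counted with multiplicity.
\end{quote}
We now solve (\ref{condI}) and (\ref{condII}) for $N\ge1$. There are two cases, according to whether $k_0$ vanishes.

\subsection{The case $k_0=0$}
\label{sec:caseA}

Let $k_n$, with $n\ge1$, be the first non-zero coefficient in (\ref{k}). The highest power of $\alpha$ in (\ref{condI}) shows that $k_nu$ is a polynomial in $w$. Suppose next that $k$ commutes with a function whose highest term in $\alpha$ is $\rho(\zeta,w)\,\alpha^i\beta^{-m}$. The $(\zeta,\alpha)$ part of the bracket lowers the degree in $\alpha$, so the highest term of the bracket gives
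\be
m\,\rho\,\partial_wk_n+n\,k_n\,\partial_w\rho=0 .
\label{top}
\ee
By (\ref{condII}) this holds with $\rho=g$ and $m=5$. The lemma then applies for all but finitely many $\zeta$, and there are numbers $b(\zeta),c(\zeta)$ with
\be
\cM_{l+2}=b\,\cM_{l+1}+c\,\cM_l\quad(l\ge0),\qquad u=\frac{M(w-b)}{w^2-bw-c}.
\label{rec}
\ee

It remains to find how $b$ and $c$ depend on $\zeta$. The polynomial $c=\cM_2/M$ is not zero, since otherwise $V=-M/r$. So $b=\cM_3/\cM_2$ is rational. For $l\geq 2$ the recurrence gives $\cM_l=Mc\,(b^{l-2}+\dots)$, where the omitted terms are multiples of $b^{l-2-2i}c^i$ with $i\ge1$. A pole of $b$ would be a pole of $\cM_l$ for large $l$. Growth of $b$ faster than $\zeta^2$ would give $\deg\cM_l\ge3(l-2)$, which exceeds $2l$ for large $l$. Hence $b$ is a polynomial of degree at most two, that is, $b=\mathbf b\cdot\e$ for a constant vector $\mathbf b$. The moments are real polynomials in the components of a null vector, so the identity $\cM_3=(\mathbf b\cdot\e)\cM_2$ also holds with $\bar{\mathbf b}$ in place of $\mathbf b$. Thus $\mathbf b$ is real.

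We claim that either $b=0$ or $c/b^2$ is constant. This is clear if $b^2+4c\equiv0$. Otherwise, near a generic $\zeta$, the function $u$ has two simple poles $z_\pm(\zeta)$, with non-zero residues $m_\pm(\zeta)$ given by (\ref{masses}). Writing $w_\pm=w-z_\pm$, we have $h=\sum m_\pm w_\pm^{-1/2}$ and $\psi=2\sum m_\pm w_\pm^{1/2}$. Substitution gives
\be
g=\tfrac34\,m_+m_-(z_+-z_-)^2\,(w_+w_-)^{-5/2}.
\label{g2}
\ee
The cross terms of $G$ are $\sqrt{w_+w_-}$ times a rational function of $w$. The other terms are rational in $w$, and add up to
\be
G_{\rm rat}=\sum_\pm\left[\frac{(m_\pm^2)'\,(s-z_\pm')}{w_\pm^2}+\frac{2(m_\pm m_\pm''-m_\pm'^2)}{w_\pm}\right].
\ee
The bracket with $k$ respects this splitting, so $k$ commutes with $\beta^{-3}G_{\rm rat}$ separately. Therefore (\ref{top}) also holds with $m=4$ and $\rho=\sum(m_\pm^2)'/w_\pm^2$. As functions of $w$, then, $\rho$ is a multiple of $k_n^{-4/n}$ while $g$ is a non-zero multiple of $k_n^{-5/n}$. By (\ref{g2}), the quantity
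\be
\rho\,w_+^2w_-^2=(m_+^2)'\,w_-^2+(m_-^2)'\,w_+^2
\ee
is independent of $w$. Since $1,w_+^2,w_-^2$ are linearly independent, $m_\pm$ are constant. So $b^2/(b^2+4c)$ is constant, which proves the claim.

If $b=0$, eqn.~(\ref{rec}) is the Madden rule (\ref{madden}). Otherwise $c$ is a constant multiple of $b^2$, and the constant is real because $\mathbf b$ and the quadrupole tensor are. With the $z$-axis along $\mathbf b$, eqn.~(\ref{rec}) is then the Euler rule (\ref{euler}). Thus \emph{if $k_0=0$, the field is of Euler or Madden type.}

\subsection{The case $k_0\neq0$}
\label{sec:caseB}

The coefficient of $\alpha^{N-1}w^{-l}$ in (\ref{condI}) gives
\be
-\frac Nl\,k_0\,\cM_l'+k_0'\,\cM_l+\tilde k\,\cM_{l-1}=0\qquad(l\ge1).
\ee
For $l=1$ this says that $\tilde k=0$. The remaining equations give
\be
\cM_l=M_l\,v^l,\qquad v(\zeta)=k_0^{1/N},
\label{power}
\ee
with complex constants $M_l$ and a local branch of the root. At least one $M_l$ with $l\ge2$ is non-zero.

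Suppose first that $v'''=0$, so that $v=\mathbf v\cdot\e$. Reality of a non-zero moment forces $\bar{\mathbf v}$ to be parallel to $\mathbf v$. Hence $\mathbf v$ is a multiple of a real unit vector $\hat{\mathbf z}$, and $V$ is symmetric about this axis. Moreover, by (\ref{null}), $k_0$ is a constant multiple of the corresponding coefficient of $L_z^N$.

Now suppose that $v'''\not\equiv0$. We will show that $V$ is a Madden field. The function $v$ cannot be rational, because a rational function whose $l$th power is a polynomial of degree at most $2l$ is a polynomial of degree at most two. It follows from (\ref{power}) that
\be
M_lM_m=0\quad\text{for coprime }l,m\ge2 .
\label{coprime}
\ee
We pass to canonical coordinates $(\sigma,X;J,Y)$ defined by
\be
d\sigma=\frac{d\zeta}v,\qquad X=\frac wv,\qquad J=v\alpha+v'w\beta,\qquad Y=v\beta .
\ee
The first two terms of (\ref{k}) agree with those of $J^N$, so
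\be
k=J^N+\sum_{m=2}^Nq_m(\sigma,X)\,J^{N-m}Y^m ,
\ee
where $q_m$ is a polynomial in $X$ of degree at most $m$. We set $q_m=0$ for $m>N$.

Let a hat denote the functions (\ref{gen}) and (\ref{g}) with $\cM_l,w$ replaced by $M_l,X$. Then $f=M\log v+\hat f$, $h=v^{-1/2}\hat h$ and $\psi=v^{1/2}\hat\psi$. Condition (\ref{condI}) says that every $q_m\hat u$ is a polynomial in $X$. In $G$ the terms linear in $DX=-J/(vY)$ cancel, as do those containing $D^2X$. What remains is
\be
\beta^{-3}G=\hat g\,\frac{J^2}{Y^5}+\Theta\,\frac{\chi}{Y^3},\qquad
\Theta=v'^2-2vv'',\qquad\chi=\tfrac14\,\partial_X(\hat\psi\hat h).
\ee
Note that $d\Theta/d\sigma=-2v^2v'''\not\equiv0$.

The coefficient of $J^N$ in (\ref{condII}) gives $5\hat g\,\partial_Xq_2+2q_2\,\partial_X\hat g=0$. If $q_2\not\equiv0$, the lemma shows that the $M_l$ obey a recurrence of the form (\ref{euler}), with complex $b,c$. Then $M_2\ne0$, so $M_3=bM_2$ vanishes by (\ref{coprime}). Hence $b=0$, and $V$ is a Madden field.

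It remains to exclude $q_2\equiv0$. In that event the coefficient of $J^{N-1}$ in (\ref{condII}) gives
\be
N\,\frac{d\Theta}{d\sigma}\,\chi+5\hat g\,\partial_Xq_3+3q_3\,\partial_X\hat g=0 .
\label{q3}
\ee
Fix a value of $\sigma$ at which $d\Theta/d\sigma\ne0$, and write $q_3=\sum_{i=0}^3\theta_iX^i$. If $M_l$ is the first non-zero moment after the mass, then for large $X$
\be
\hat g\simeq l(l-1)\,\gamma_lMM_l\,X^{-l-3},\qquad
\chi\simeq-\frac{l(l-1)}{2l-1}\,\gamma_lMM_l\,X^{-l-1}.
\ee
The leading term of (\ref{q3}) gives $N\,d\Theta/d\sigma=3(2l-1)(2-l)\,\theta_3$. Therefore $\theta_3\ne0$ and $M_2=0$.

Since $q_3\hat u$ is a polynomial, $\sum_i\theta_iM_{m+i}=0$ for all $m\ge0$. If $M_3$ vanished, so would all higher moments. Hence $M_3\ne0$, and (\ref{coprime}) gives $M_4=M_5=0$. The relations for $m=1,2$ now give $\theta_2=\theta_1=0$. Thus $q_3=\theta_3(X^3-M_3/M)$ has three simple roots $z_i$, and
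\be
\hat u=\frac M3\sum_{i=1}^3\frac1{X-z_i},\qquad\hat h=\frac M3\sum_{i=1}^3(X-z_i)^{-1/2},\qquad
\hat\psi=\frac{2M}3\sum_{i=1}^3(X-z_i)^{1/2}.
\ee
Near $z_1$ we find
\be
\hat g\simeq g_*\,(X-z_1)^{-5/2},\qquad g_*=\frac{M^2}{12}\left[(z_1-z_2)^{-1/2}+(z_1-z_3)^{-1/2}\right],
\ee
and $g_*\ne0$ on every branch because $z_2\ne z_3$. The last two terms of (\ref{q3}) together behave as $-\frac52g_*\,\partial_Xq_3(z_1)\,(X-z_1)^{-5/2}$. The first term is only $O(|X-z_1|^{-3/2})$. This is a contradiction.

Thus \emph{if $k_0\ne0$, either $V$ is a Madden field, or $V$ is axisymmetric and $k_0$ agrees with the corresponding coefficient of a multiple of $L_z^N$.}

\subsection{Uniqueness of the Euler and Madden fields}

Let $V$ belong to neither family, and let $F\neq0$ be a symmetry with leading term (\ref{F0}). If $N=0$, subtracting a multiple of $H^j$ lowers the degree of $F$. If $N\ge1$, Sections~\ref{sec:caseA} and~\ref{sec:caseB} show that $V$ is axisymmetric and that $k_0$ can be removed by subtracting a multiple of $H^jL_z^N$. The difference is again a symmetry. If it had the same $d$ and $j$ as $F$, Section~\ref{sec:caseA} would place $V$ in one of the two families. So the subtraction lowers $d$ or raises $j$. Since $2j\le d$, finitely many subtractions reduce $F$ to zero, and $F$ is trivial. This proves that (i) and (ii) each imply (iii), and completes the proof of the result stated in the Introduction.

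For axisymmetric and reflection-symmetric fields, the conclusion is that a hidden symmetry of any order exists if and only if $M_{2l}=M(M_2/M)^l$. This extends the results of Refs.~\cite{will,GA,markakis} to all orders. In any other axisymmetric field outside the family (\ref{euler}), every polynomial integral is a polynomial in $H$ and $L_z$. In a non-axisymmetric field outside the family (\ref{madden}), every polynomial integral is a polynomial in $H$ alone.

The criterion is easy to apply, because in both families $u$ has at most two poles in $w$. For $n$ distinct point masses, $u=\sum m_i/(w-\y_i\cdot\e)$ has $n$ poles at generic $\zeta$. For a multipole series that ends at order $l$, it has a pole of order $l+1$. So, whenever $M\neq0$, there is no hidden symmetry for $n\ge3$ or for $l\ge2$, either for particles or for waves. This agrees with the non-integrability theorems of Refs.~\cite{simo,shibayama}.

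\section{Concluding remarks}
\label{sec:concl}

We have determined all the vacuum fields of isolated Newtonian sources of non-zero mass that have a hidden symmetry of finite order. Symmetries of higher order produce no field that does not already have one of second order. The separability of both particle and wave motion, identified in Ref.~\cite{GA} as the common feature of the Euler and Kerr fields, follows from a single hidden symmetry of either kind. All these fields obey the no-hair relation (\ref{rec}). Apart from the point mass, they fall into two branches: an axisymmetric one, in which the octupole is free, and one with no odd moments, in which the quadrupole may be triaxial.

Some restriction on the class of integrals is unavoidable, since scattering orbits can carry smooth integrals even in chaotic fields~\cite{knauf}. Our proof does not cover integrals that are non-polynomial in the momenta or that hold at only one energy, nor sources of zero total mass. It also leaves the relativistic conjecture open. Condition (\ref{condII}) is quadratic in the field, which suggests looking for its relativistic counterpart at second post-Minkowskian order.

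\appendix

\section{The first-order condition}
\label{app:first}

Here we derive (\ref{condI}). Let $K_\p$ and $K_\bL$ be the gradients of the polynomial $K(\p,\bL)$. They are constant along straight lines, and
\be
\{V,K\}=K_\p\cdot\nabla V+K_\bL\cdot(\x\times\nabla V).
\ee
Both $\nabla V$ and $\x\times\nabla V$ are $O(r^{-2})$. So, for real lines that miss the source, the integral
\be
I(\x,\p)=\int_{-\infty}^\infty\{V,K\}(\x+t\p,\p)\,dt
\ee
converges and can be differentiated in $\x$ under the integral sign. The corresponding integral of $\{V,F_0\}$ is $(\p^2)^jI$, because $\cD V$ integrates to zero.

The $m$th spatial derivatives of $\{V,F_0\}$ are $O(r^{d-2-m})$. By (P), all spatial derivatives of $F_1$ of sufficiently high order therefore vanish at infinity. Differentiating $\cD F_1=\{V,F_0\}$ that many times and integrating along the line shows that the same derivatives of $I$ vanish. Hence, for fixed $\p$, $I$ is a polynomial in $\x$.

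For generic real $\p$, choose $\zeta$ with $\p\cdot\e(\zeta)=0$. The vectors $\e$ and $\bar\e$ span the plane orthogonal to $\p$. If $\mathbf n$ is the projection of $\x-\y$ on this plane, then $2\mathbf n/\mathbf n^2=\e/w_\y+\bar\e/\bar w_\y$. A unit mass at $\y$ contributes $2\mathbf n/(|\p|\,\mathbf n^2)$ to $\int\nabla V\,dt$, and for this mass $\x\times\nabla V=\y\times\nabla V$. Consequently $|\p|\,I=A+\tilde A$, where
\be
A=\int\frac{K_\p\cdot\e+K_\bL\cdot(\y\times\e)}{w_\y}\,d\mu
=(K_\p\cdot\e+iw\,K_\bL\cdot\e')\,u+iK_\bL\cdot\e\;\partial_\zeta f-iM\,K_\bL\cdot\e'
\label{A}
\ee
by (\ref{frame}), and $\tilde A$ is the same integral with $\bar\e$ in place of $\e$. For complex $\x$ the coordinates $w$, $\x\cdot\bar\e$ and $\x\cdot\p$ are independent. Both $I$ and $\tilde A$ are polynomial in $w$. So $A$ has no negative powers of $w$, and it is a polynomial in $\x$.

Now expand $A$ in the coordinates $(w,s,\nu)$. The coefficient of each negative power of $w$ is a polynomial in $(\zeta,\p,s,\nu)$. It vanishes when $\p$ is real and $\zeta=\zeta(\p)$. By analytic continuation in $\p$ it vanishes whenever $\p=\beta\e+\beta_1\e'$, with $\zeta,\beta,\beta_1$ arbitrary. At $\beta_1=0$, eqn.~(\ref{null}) shows that the coefficients of $u$ and $\partial_\zeta f$ in (\ref{A}) are $\partial_\beta k$ and $\partial_\alpha k$. This proves (\ref{condI}).

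\section{The second-order condition}
\label{app:second}

Here we derive (\ref{condII}) by integrating the last equation of (\ref{chain}) around a loop in complex time.

\emph{The loop.} Let $\|\cdot\|$ be the Hermitian norm, and let $U$ be the set of complex $\x$ with $|\x^2|>2R\|\x\|+R^2$. It contains all distant real points. It is connected, since any path on which $\x^2\ne0$ can be scaled into it. On $U$, the root $r_\y=\sqrt{(\x-\y)^2}$ is $r=\sqrt{\x^2}$ times a single-valued function, for all complex $\y$ with $\|\y\|\le R$. Thus (\ref{source}) continues to $U$ as a two-valued function that changes sign with $r$. By (P), $F_1$ and $F_2$ continue along all paths in $U$.

Take a null line with $|w|>2R\|\e\|$. Along it $(\x+t\p)^2=\x^2+2t\beta w$. A large circle $|t|=t_0$ is therefore mapped into $U$ and encloses exactly one zero of $r^2$. The same holds for all $(\x,\p)$, null or not, in a small neighbourhood of the chosen point, and we work in this neighbourhood. Let
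\be
\langle A\rangle(\x,\p)=\oint A(\x+t\p,\p)\,dt ,
\ee
with the circle traversed \emph{twice}. Then $\langle A\rangle=0$ if $A$ changes sign after one turn. Also $\langle\{A,\phi\}\rangle=\{\langle A\rangle,\phi\}$ whenever $\cD\phi=0$, because free motion is a canonical transformation.

Define $W=-\int W_\y\,d\mu$, where
\be
W_\y=\frac{{\rm artanh}\big(\sqrt{\p^2}\,\varrho\big)}{\sqrt{\p^2}}=\varrho+\tfrac13\,\p^2\varrho^3+\dots,\qquad
\varrho=\frac{r_\y}{(\x-\y)\cdot\p}.
\label{W}
\ee
If the neighbourhood is small enough, $W$ is holomorphic along the loop. It changes sign after one turn. Since $\cD\varrho=(1-\p^2\varrho^2)/r_\y$, it satisfies $\cD W=V$.

It follows that $F_1=\{W,F_0\}+\phi$ with $\cD\phi=0$. So $F_1$, like $V$, returns to itself after two turns. By (\ref{chain}), the change $\delta F_2$ of $F_2$ after two turns obeys $\cD\,\delta F_2=0$. It is thus a Killing tensor, and in particular a polynomial in $(\x,\p)$.

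We now integrate the last equation of (\ref{chain}). The terms $\{V,\phi\}$ and $\varepsilon\,\partial_p^3F_0\,\partial^3V$ change sign after one turn and drop out. This is why particles and waves obey the same condition. For the remaining term the Jacobi identity gives
\be
2\{V,\{W,F_0\}\}=\{\{V,W\},F_0\}+\cD\{W,\{W,F_0\}\}.
\ee
Therefore
\be
\{\Pi,F_0\}=2\,\delta F_2,\qquad\Pi=\langle\{V,W\}\rangle,\qquad\cD\Pi=0 .
\label{mono}
\ee

\emph{Both sides of (\ref{mono}) vanish.} For two source points put $\x_i=\x-\y_i$, $r_i=r_{\y_i}$, $W_i=W_{\y_i}$ and $\bL_i=\x_i\times\p$. Then $\Pi=\iint\langle Z\rangle\,d\mu_1d\mu_2$, where $Z=\nabla r_1^{-1}\cdot\partial_\p W_2$. Differentiation of (\ref{W}) gives
\be
\p^2Z=\frac1{r_1r_2}-\frac{\bL_1\cdot\bL_2}{\bL_2^2}\,\frac{r_2}{r_1^3}-\cD\!\left(\frac{W_2}{r_1}\right).
\ee
The last term integrates to zero. Expand the others in Taylor series in $\y_1,\y_2$; the series converge uniformly on the loop. Each coefficient is a rational function of $(\x,\p)$ and is homogeneous in $\x$. Along a line with $\p^2\ne0$ it is $O(t^{-2})$ at infinity, and its only poles are at
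\be
t_\pm=\frac{-\x\cdot\p\pm\sqrt{-\bL^2}}{\p^2}.
\ee
Its two residues are exchanged when the square root changes sign, and their sum is zero. Each is therefore $\sqrt{\bL^2}$ times a rational function of $(\x,\p)$.

The loop encloses one of the two poles. Hence every component of $\Pi$ that is homogeneous in $\x$ is $\sqrt{\bL^2}$ times a rational function, and the same is true of $\{\Pi,F_0\}$. By (\ref{mono}), the components of $\{\Pi,F_0\}$ are also polynomials. As $\bL^2$ is not the square of a rational function, they vanish. Since $\Pi$ commutes with $\p^2$, we conclude that
\be
\{\Pi,K\}=0 .
\label{PiK}
\ee

\emph{The value of $\Pi$ on null lines.} Put $a_i=\x_i\cdot\p$ and $\ell^2=(\y_1-\y_2)^2$. At $\p^2=0$, the series (\ref{W}) and the identity $2\x_1\cdot\x_2=r_1^2+r_2^2-\ell^2$ give
\be
Z=\frac1{2a_2^2}\,\frac{r_2}{r_1}+\left(\frac1{2a_2^2}-\frac{2a_1}{3a_2^3}\right)\frac{r_2^3}{r_1^3}-\frac{\ell^2}{2a_2^2}\,\frac{r_2}{r_1^3}.
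\ee
Along the line the $a_i$ are constant, and $r_i^2=2a_i(t+t_i)$ with $t_i=\x_i^2/(2a_i)$. The integral is $4\pi i$ times the coefficient of $1/t$ at large $t$:
\be
\langle Z\rangle=\pi i\,\frac{3(t_2-t_1)(a_2-a_1)-\ell^2}{(a_1a_2)^{3/2}} .
\ee
Let $(w_i,s_i,\nu_i)$ be the components (\ref{frame}) of $\x_i$. Then $a_i=\beta w_i$, $\beta t_i=s_i^2/(2w_i)-\nu_i$ and $\ell^2=(s_2-s_1)^2-2(w_2-w_1)(\nu_2-\nu_1)$, so that
\be
\langle Z\rangle=-\frac{\pi i}{2\beta^3}\;\frac{3(w_1s_2-w_2s_1)^2-\ell^2w_1w_2}{(w_1w_2)^{5/2}} .
\ee
Put $h_i=w_i^{-1/2}$ and $\psi_i=2w_i^{1/2}$, and take $\zeta$-derivatives at fixed $\x$, so that $w_i'=s_i$ and $s_i'=\nu_i$. Expanding both expressions shows that the last fraction equals
\be
4\left[h_1h_2''-2h_1'h_2'-(\partial_wh_1)\,\psi_2''\right]+(1\leftrightarrow2).
\ee
Its double integral is $8\,[hh''-2h'^2-\partial_wh\,\psi'']$. Here $h'=Dh$, $h''=D^2h+\nu\,\partial_wh$ and $\psi''=D^2\psi+\nu h$. The terms in $\nu$ cancel, and $\Pi=-4\pi i\,\beta^{-3}G$. Restricting (\ref{PiK}) to null lines now gives (\ref{condII}).

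\section{The two-pole lemma}
\label{app:poles}

In this appendix a prime denotes $d/dw$. Since $qu$ is a polynomial, $u$ is rational, and it vanishes at infinity. Let its poles be $z_i$, with orders $n_i+1$. The linear map $u\mapsto h$ defined by (\ref{gen}) sends $(w-z)^{-1}$ to $(w-z)^{-1/2}$. Differentiating in $z$, we see that it sends $(w-z)^{-m-1}$ to $\gamma_m(w-z)^{-m-1/2}$. Hence $h=\sum h_i$, where $h_i$ is $(w-z_i)^{-1/2}$ times a polynomial of degree exactly $n_i$ in $1/(w-z_i)$. Accordingly $g=g_0+\sum_{i<j}g_{ij}$, with
\be
g_0=\sum_i\left(h_ih_i''-3h_i'^2\right),\qquad g_{ij}=h_ih_j''+h_jh_i''-6h_i'h_j' .
\ee
The piece $g_0$ is rational, and $g_{ij}$ is a rational multiple of $\sqrt{(w-z_i)(w-z_j)}$. These square roots, together with $1$, are linearly independent over the rational functions. So each piece separately solves $5q'g+nqg'=0$, and is a constant multiple of $q^{-5/n}$. By the same independence, at most one piece is non-zero.

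Near $z_i$, the leading power of $h_i$ is $(w-z_i)^{-a}$ with $a=n_i+\frac12$. For $j\ne i$, the leading power of $h_j$ is $(w-z_i)^m$ for some integer $m\ge0$. Up to a non-zero factor, the leading coefficient of $g_{ij}$ at $z_i$ is
\be
a(a+1)+m(m-1)+6am>0 .
\ee
So no $g_{ij}$ vanishes, and $u$ has at most two distinct poles. Similarly, the coefficient of $(w-z_i)^{-2n_i-3}$ in $g_0$ is a non-zero multiple of $a(a+1)-3a^2=-n_i(2n_i+1)$. Thus $g_0$ has a pole of order $2n_i+3$ whenever $n_i\ge1$.

If $u$ has two distinct poles, then $g_{12}\ne0$, so $g_0=0$ and both poles are simple. If $u$ has one pole and $n_1\ge1$, then $g_0$ is a non-zero multiple of $q^{-5/n}$. Its pole has order at most five because $\deg q\le n$, and so $n_1=1$. In every case $u$ has at most two poles, counted with multiplicity.

\end{document}
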